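\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{definition}{Definition}
\newenvironment{nota}{\medskip\noindent{\sc Notation}.}{\medskip}
\newenvironment{remks}{\medskip\noindent{\sc Remarks}.}{\medskip}

\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\cG{\mathcal{G}}
\def\cH{\mathcal{H}}
\def\cK{\mathcal{K}}
\def\Leb{\mathrm{Leb}}

\title[A short proof of the convergence to weak K.A.M. solutions]{A short proof of the $C^1$ and $C^2$-convergence to weak K.A.M. solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Arnaud and Su proved that the second derivative of a $C^1$ and upper Green regular weak K.A.M. solution is the $L^1$ limit of the second derivatives of three kinds of approximations:
\begin{enumerate}
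\item discounted solutions;
\item orbits of the Lax-Oleinik semi-group;
\item solutions for nearby cohomology classes.
\end{enumerate}
We give a short proof of this theorem under the same hypotheses. Perturbing the minimizers by one Jacobi field of the limit system gives a pointwise upper bound, and periodicity turns this bound into $L^1$ convergence. We also reprove their results of $C^1$ convergence.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed connected manifold and let $H:T^*M\to\R$ be a Tonelli Hamiltonian: $H$ is $C^2$, superlinear in the fibers, and $H_{pp}$ is positive definite. The stationary Hamilton-Jacobi equation for $H$ may have no classical solution, but at the critical value it has weak K.A.M. solutions \cite{Fathi08}. These arise as uniform limits of the Lax-Oleinik semi-group, by a theorem of Fathi \cite{Fathi98}, and of the discounted solutions, by a theorem of Davini, Fathi, Iturriaga and Zavidovique \cite{DFIZ}. The convergence of the first derivatives was studied by Arnaud \cite{Arnaud05} for the semi-group. Arnaud and Su \cite{AS} extended it to other approximations and, as their main result, obtained the convergence of the second derivatives. Our purpose is to prove their theorems in a simpler way.

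\begin{nota}
We write $L$ for the Lagrangian of $H$ and $\alpha:H^1(M,\R)\to\R$ for Mather's function, which is convex and hence continuous. We fix smooth closed $1$-forms $\eta_c$ of class $c$ that depend continuously on $c$. On $\T^d$, as in \cite{AS}, these are the constant forms. For $w\in C^0(M,\R)$ and $t>0$, we set
$$T^c_tw(q)=\inf_\gamma\Big\{w(\gamma(-t))+\int_{-t}^0\big[L(\gamma,\dot\gamma)-\eta_c(\dot\gamma)+\alpha(c)\big]\,ds\Big\},$$
where $\gamma$ runs over the absolutely continuous curves with $\gamma(0)=q$.

We assume that $\alpha(0)=0$ and $\eta_0=0$. This is no restriction. We can add a constant to $H$, and if $\eta_0=df$ we can replace $\eta_c$ by $\eta_c-df$ and each fixed point $u_c$ of $(T^c_t)$ by $u_c+f$, which leaves $\eta_c+du_c$ unchanged. The {\em weak K.A.M. solutions} are then the fixed points of the semi-group $T_t=T^0_t$.
\end{nota}

The three problems of \cite{AS} will be treated together. It is enough to consider sequences of parameters.

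\begin{definition}\label{Dapprox}
An {\em approximating sequence} with limit $u$ is a sequence $(u_n)$ that converges uniformly to $u$ and is of one of the following kinds.
\begin{enumerate}
\item $u_n$ is the viscosity solution of $\lambda_nu_n+H(\cdot,du_n)=0$, and $\lambda_n\to0^+$.
\item $u_n=T_{t_n}w$ for some $w\in C^0(M,\R)$, and $0<t_n\to+\infty$.
\item $u_n$ is a fixed point of $(T^{c_n}_t)_{t>0}$, and $c_n\to0$.
\end{enumerate}
We put $\lambda_n=0$ in cases (2) and (3), $c_n=0$ in cases (1) and (2), and $\eta_n=\eta_{c_n}$.
\end{definition}

In cases (1) and (2), the uniform convergence is automatic by \cite{DFIZ} and \cite{Fathi98}. We denote by $\cG(\Lambda)\subset T^*M$ the graph of a $1$-form $\Lambda$ over the set where it is defined, and by $d_H$ the Hausdorff distance. The next two statements contain Theorems 1 and 2 and Corollaries 1 and 2 of \cite{AS}.

\begin{theorem}\label{TC1}
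The limit $u$ of an approximating sequence $(u_n)$ is a weak K.A.M. solution, and
$$\lim_{n\to\infty}d_H\big(\overline{\cG(\eta_n+du_n)},\overline{\cG(du)}\big)=0.$$
\end{theorem}

\begin{cor}\label{CC1}
If moreover $u$ is $C^1$, then $\sup\|du_n-du\|\to0$, the supremum being taken over the points where $u_n$ is differentiable.
\end{cor}

For the second derivatives we take $M=\T^d$. Let $(\varphi_t)$ be the Hamiltonian flow of $H$, let $V=\{0\}\times\R^d$ be the vertical subspace, and set
$$G_\tau(x)=D\varphi_\tau(\varphi_{-\tau}(x))V\qquad(\tau>0).$$
A Lagrangian subspace $G$ transverse to $V$ is the graph of a symmetric matrix $\cH(G)$, its {\em height}, which we also view as a quadratic form. Suppose that a weak K.A.M. solution $u$ is differentiable at $q$. The negative orbit of $x=(q,du(q))$ is minimizing, so it has no conjugate points. Hence every $G_\tau(x)$ is transverse to $V$, and the {\em Green bundle} $G_+(x)$ is defined by
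\begin{equation}\label{EGreen}
\cH(G_+(x))=\lim_{\tau\to+\infty}\cH(G_\tau(x))
\end{equation}
(see \cite{CI,Arnaud08}). We will use nothing about $G_+$ except this definition.

\begin{definition}[\cite{AS}]
We call $u$ {\em upper Green regular} when the equality $D^2u(q)=\cH(G_+(q,du(q)))$ holds for Lebesgue almost every $q\in\T^d$.
\end{definition}

The main theorem gathers Theorems 3, 4 and 5 of \cite{AS}.

\begin{theorem}\label{TC2}
Let $(u_n)$ be an approximating sequence on $\T^d$ whose limit $u$ is $C^1$ and upper Green regular. Then
$$d_{2,1}(u_n,u):=\int_{\T^d}\|D^2u_n-D^2u\|\,d\Leb\longrightarrow0.$$
\end{theorem}

The plan of bounding $D^2u_n$ from above by a Green bundle and then integrating is due to Arnaud and Su, and the comparison between weak K.A.M. solutions and Green bundles goes back to \cite{Arnaud12}. To our knowledge, \cite{AS} contains the only earlier proof of Theorem \ref{TC2}. We shorten both of its steps.

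\begin{itemize}
\item For the upper bound, \cite{AS} constructs Green bundles for conformally Hamiltonian flows, proves their monotonicity and their semi-continuity in the parameters, and shows that the minimal action is $C^2$ near suitable points. Here we add to the minimizers of all the $u_n$ the same Jacobi field of the limit orbit. This gives admissible competitors, which is all that an upper bound requires. The perturbed flows are never linearized.
\item For the integration, \cite{AS} combines the uniform $C^1$ convergence, Lusin's theorem, a covering argument and estimates along coordinate lines. Here we use that the second derivative of a periodic semi-concave function has non-negative mean, so that its positive part controls its $L^1$ norm. A pointwise bound is then sufficient, and the uniform $C^1$ convergence is not needed.
\end{itemize}

\begin{remks}
\begin{itemize}
\item Each tool is classical. For the second variation along a Jacobi field, see \cite{CI}. For semi-concavity by affine perturbations of minimizers, see \cite{CS}. The control of an $L^1$ norm by a positive part is Scheff\'e's argument \cite{Scheffe}. Our proof of Theorem \ref{TC1} is a sequential form of the compactness argument of \cite{Arnaud05,AS}.
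\item The method also shows that $D^2u_n\to D^2u$ in measure when $u$ is upper Green regular but not $C^1$. See Subsection \ref{sscomp}.
\end{itemize}
\end{remks}

\subsection{Notations}
The projection of $T^*M$ onto $M$ is $\pi$. Norms and distances come from fixed Riemannian metrics, the flat ones for the torus. The {\em lift} of a $C^1$ curve $\gamma$ in $M$ is the curve $(\gamma,L_v(\gamma,\dot\gamma))$ in $T^*M$. For $\gamma:[-\tau,0]\to M$, we set
$$A(\gamma)=\int_{-\tau}^0L(\gamma,\dot\gamma)\,ds,\qquad
A_n(\gamma)=\int_{-\tau}^0e^{\lambda_ns}\big[L(\gamma,\dot\gamma)-\eta_n(\dot\gamma)+\alpha(c_n)\big]\,ds.$$
From now on, $(u_n)$ is an approximating sequence with limit $u$.

\section{Basic facts about approximating sequences}

\subsection{Semi-concave functions}
For $f:\T^d\to\R$ and $h\in\R^d$, let
$$\delta_hf(q)=f(q+h)+f(q-h)-2f(q).$$
We say that a continuous $f$ is {\em $K$-semi-concave} if $\delta_hf\le K\|h\|^2$ whenever $\|h\|\le1$. Then $f-\frac K2\|\cdot\|^2$ is concave on $\R^d$. By Alexandrov's theorem \cite{EG}, $f$ is twice differentiable at almost every $q$, in the sense that it has a Taylor expansion of order two there. At such a point,
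\begin{equation}\label{EAlex}
D^2f(q)(h,h)=\lim_{r\to0}r^{-2}\delta_{rh}f(q)\qquad(h\in\R^d).
\end{equation}

\subsection{Calibrated curves}
Fix $\tau>0$. Let $w_n=e^{-\lambda_n\tau}u_n$ in cases (1) and (3). In case (2), let $w_n=T_{t_n-\tau}w$, with $n$ so large that $t_n>\tau$. In each case $w_n\to u$ uniformly. We use the following standard form of the dynamic programming principle.

\medskip
{\em The function $u_n$ is Lipschitz. Every $C^1$ curve $\gamma:[-\tau,0]\to M$ satisfies
\begin{equation}\label{EDPP}
u_n(\gamma(0))-w_n(\gamma(-\tau))\le A_n(\gamma),
\end{equation}
and every point of $M$ is the endpoint $\gamma(0)$ of a $C^2$ curve for which equality holds.}
\medskip

See \cite{Fathi08} for cases (2) and (3), and \cite{DFIZ} for case (1). The minimizers given by \cite{DFIZ} are Lipschitz, hence $C^2$ because $L$ is $C^2$ and $L_{vv}>0$.

A $C^2$ curve that gives equality in \eqref{EDPP} is called {\em $u_n$-calibrated}. It minimizes $A_n$ with fixed ends, so it solves the Euler-Lagrange equation. Since $\eta_n$ is closed, and vanishes when $\lambda_n\neq0$, its lift $x$ solves
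\begin{equation}\label{Eham}
\dot q=H_p(q,p),\qquad\dot p=-H_q(q,p)-\lambda_np.
\end{equation}
If we move the endpoint $q=\gamma(0)$ in \eqref{EDPP}, the first variation formula gives
\begin{equation}\label{Eend}
x(0)=\big(q,\eta_n(q)+du_n(q)\big)\quad\text{whenever $du_n(q)$ exists.}
\end{equation}
All of this applies to a weak K.A.M. solution, viewed as a constant approximating sequence with $A_n=A$.

\subsection{A compactness result}

\begin{prop}\label{Pcomp}
The limit $u$ is a weak K.A.M. solution. Let $\gamma_n:[-\tau,0]\to M$ be $u_n$-calibrated curves, with lifts $x_n$.
\begin{itemize}
\item[(a)] A subsequence of $(x_n)$ converges uniformly to the lift of a $u$-calibrated curve.
\item[(b)] If $\gamma_n(0)\to q$ and $du(q)$ exists, then $x_n(s)\to\varphi_s(q,du(q))$ uniformly on $[-\tau,0]$.
\end{itemize}
\end{prop}

\begin{proof}
The actions $A_n(\gamma_n)=u_n(\gamma_n(0))-w_n(\gamma_n(-\tau))$ are bounded. At some time $s_n$, the integrand of $A_n(\gamma_n)$ equals its mean value, so $x_n(s_n)$ is bounded by the superlinearity of $L$. Along a subsequence, $s_n\to s_*$ and $x_n(s_n)\to x_*$. The flow $(\varphi_t)$ is complete, because the energy levels are compact. By the continuous dependence of the solutions of \eqref{Eham} on the initial data and on $\lambda_n$, this subsequence converges uniformly to $x(s)=\varphi_{s-s_*}(x_*)$. Thus $\gamma_n\to\gamma=\pi\circ x$ in the $C^1$ topology, and
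$$u(\gamma(0))-u(\gamma(-\tau))=A(\gamma).$$
The endpoint $\gamma(0)$ can be prescribed, by choosing curves $\gamma_n$ that end there. Moreover, the limit of \eqref{EDPP} is the corresponding inequality for every $C^1$ curve. As the infimum that defines $T_\tau u$ is attained on a $C^1$ curve, we get $T_\tau u=u$ for every $\tau>0$. This proves the first assertion and (a).

Under the hypotheses of (b), Equation \eqref{Eend} for $u$ shows that any such limit satisfies $x(0)=(q,du(q))$. Since (a) applies to every subsequence, the whole sequence converges.
\end{proof}

\section{Green bundles and second derivatives}

In this section $M=\T^d$. Let $\gamma:[-\tau,0]\to\T^d$ be $u_n$-calibrated with $\gamma(0)=q$, and let $\xi:[-\tau,0]\to\R^d$ be $C^1$ with $\xi(-\tau)=0$ and $\xi(0)=h$. We add the inequalities \eqref{EDPP} for $\gamma+\xi$ and $\gamma-\xi$ and subtract twice the equality for $\gamma$. This gives
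\begin{equation}\label{Ekey}
\delta_hu_n(q)\le A_n(\gamma+\xi)+A_n(\gamma-\xi)-2A_n(\gamma).
\end{equation}
The terms $-c_n\cdot\dot\gamma+\alpha(c_n)$ are affine in $\gamma$, so they cancel on the right-hand side. We will take for $\xi$ first an affine function and then a Jacobi field.

\subsection{Uniform semi-concavity}

\begin{lemma}\label{Lsc}
There are $K$ and $N$ such that $u_n$ is $K$-semi-concave for all $n\ge N$.
\end{lemma}

\begin{proof}
Take $\tau=1$. There are $R$ and $N$ such that, for $n\ge N$, every $u_n$-calibrated curve has speed at most $R$. Otherwise some subsequence would contradict Proposition \ref{Pcomp}(a). If $\|\dot\gamma\|\le R$ and $\|\xi\|,\|\dot\xi\|\le\|h\|\le1$, Taylor's formula gives
\begin{equation}\label{ETaylor}
A_n(\gamma+\xi)+A_n(\gamma-\xi)-2A_n(\gamma)\le K\|h\|^2,\qquad K=2\max_{\|v\|\le R+1}\|D^2L(q,v)\|.
\end{equation}
We conclude by using \eqref{Ekey} with $\xi(s)=(1+s)h$.
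\end{proof}

\subsection{The pointwise upper bound}

\begin{prop}\label{Pupper}
Assume that $du(q)$ exists and that $u_n$ is twice differentiable at $q$ for all $n\ge N$. Then, for every $h\in\R^d$,
$$\limsup_{n\to\infty}D^2u_n(q)(h,h)\le\cH\big(G_+(q,du(q))\big)(h,h).$$
\end{prop}

\begin{proof}
Let $x=(q,du(q))$ and $\gamma(s)=\pi\circ\varphi_s(x)$. Fix $\tau>0$, put $S=\cH(G_\tau(x))$ and define
$$(\xi(s),\zeta(s))=D\varphi_s(x)(h,Sh),\qquad J=(\xi,\dot\xi).$$
We have $\xi(0)=h$. We also have $\xi(-\tau)=0$, because $(h,Sh)\in G_\tau(x)$.

Let $\gamma_n:[-\tau,0]\to\T^d$ be a $u_n$-calibrated curve that ends at $q$. We apply \eqref{Ekey} to $\gamma_n$ and $r\xi$, divide by $r^2$ and let $r\to0$:
$$D^2u_n(q)(h,h)\le\int_{-\tau}^0e^{\lambda_ns}D^2L(\gamma_n,\dot\gamma_n)(J,J)\,ds.$$
By Proposition \ref{Pcomp}(b), $\gamma_n\to\gamma$ in the $C^1$ topology. Hence
\begin{equation}\label{Eindex}
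\limsup_{n\to\infty}D^2u_n(q)(h,h)\le\int_{-\tau}^0D^2L(\gamma,\dot\gamma)(J,J)\,ds.
\end{equation}
The orbits of $(\varphi_t)$ satisfy $p=L_v(q,\dot q)$ and $\dot p=L_q(q,\dot q)$. Differentiating with respect to the initial condition, we find
$$\zeta=L_{vq}\xi+L_{vv}\dot\xi,\qquad\dot\zeta=L_{qq}\xi+L_{qv}\dot\xi.$$
So the integrand in \eqref{Eindex} is $\dot\zeta\cdot\xi+\zeta\cdot\dot\xi$, and the integral equals $\zeta(0)\cdot\xi(0)=S(h,h)$. It remains to let $\tau\to+\infty$ and to use \eqref{EGreen}.
\end{proof}

\section{Proof of the $C^1$ convergence}

Here $M$ is arbitrary. This section is not used in the proof of Theorem \ref{TC2}.

\begin{proof}[Proof of Theorem \ref{TC1}]
We already know that $u$ is a weak K.A.M. solution. The sets $\cK_n=\overline{\cG(\eta_n+du_n)}$ and $\cK=\overline{\cG(du)}$ are compact, since $u_n$ and $u$ are Lipschitz. Take $\tau=1$.

Let $y_n\in\cG(\eta_n+du_n)$. By \eqref{Eend}, $y_n$ is the endpoint of the lift of a $u_n$-calibrated curve. By Proposition \ref{Pcomp}(a), every subsequence of $(y_n)$ accumulates at the endpoint $x(0)$ of the lift $x$ of some $u$-calibrated curve. A weak K.A.M. solution is differentiable along the interior of a calibrated curve, and $x(s)\in\cG(du)$ for $-1<s<0$ (see \cite{Fathi08}). So $x(0)\in\cK$. This shows that $\sup_{y\in\cK_n}d(y,\cK)\to0$.

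Conversely, suppose that $du(q)$ exists. By Rademacher's theorem, we can choose $q_n\to q$ such that $du_n(q_n)$ exists. Then \eqref{Eend} and Proposition \ref{Pcomp}(b) give
$$(q_n,\eta_n(q_n)+du_n(q_n))\to(q,du(q)).$$
The $1$-Lipschitz functions $d(\cdot,\cK_n)$ thus tend to $0$ on a dense subset of the compact set $\cK$, and therefore uniformly on $\cK$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{CC1}]
The function $(q,p)\mapsto\|p-du(q)\|$ is continuous and vanishes on $\cK$, so its maximum on $\cK_n$ tends to $0$. Moreover $\eta_n\to0$ uniformly.
\end{proof}

\section{Proof of the $C^2$ convergence}

We return to $M=\T^d$.

\subsection{Two lemmas}
The hypothesis that $u$ is $C^1$ enters only through the next lemma. It is part of Fathi's theorem that $C^1$ solutions are $C^{1,1}$ \cite{Fathi03}, and we include a proof for completeness.

\begin{lemma}\label{LFathi}
If $u$ is $C^1$, then $-u$ is semi-concave.
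\end{lemma}

\begin{proof}
By \eqref{Eham} and \eqref{Eend}, the curves $\gamma_q(s)=\pi\circ\varphi_s(q,du(q))$, $s\in[-1,0]$, are $u$-calibrated. Their speeds are uniformly bounded. The continuous map $q\mapsto\gamma_q(-1)$ is homotopic to the identity of $\T^d$, so it is onto. We now move the initial point by taking $\xi(s)=-sh$, with $\|h\|\le1$. As in \eqref{Ekey} and \eqref{ETaylor}, we obtain
$$-\delta_hu(\gamma_q(-1))\le A(\gamma_q+\xi)+A(\gamma_q-\xi)-2A(\gamma_q)\le K'\|h\|^2,$$
where $K'$ does not depend on $q$ or $h$.
\end{proof}

\begin{lemma}\label{Lmean}
Let $f:\T^d\to\R$ be $K$-semi-concave, let $h\in\R^d$ and let $g=D^2f(h,h)$. Then $g\le K\|h\|^2$ almost everywhere and
$$\int_{\T^d}|g|\le2\int_{\T^d}g^+,\qquad\text{where }g^+=\max(g,0).$$
\end{lemma}

\begin{proof}
For small $r\ne0$, the function $K\|h\|^2-r^{-2}\delta_{rh}f$ is non-negative. Its integral is $K\|h\|^2$, because $\Leb$ is invariant under translations. By \eqref{EAlex} and Fatou's lemma, $K\|h\|^2-g$ is non-negative and has integral at most $K\|h\|^2$. So $g$ is integrable and $\int g\ge0$. Finally, $|g|=2g^+-g$.
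\end{proof}

\subsection{Proof of Theorem \ref{TC2}}
By Lemmas \ref{Lsc} and \ref{LFathi}, the functions $u_n-u$, $n\ge N$, are semi-concave with a common constant. Fix $h\in\R^d$ and let
$$g_n=(D^2u_n-D^2u)(h,h).$$
The functions $g_n^+$ are uniformly bounded. Proposition \ref{Pupper} applies at almost every point, and $u$ is upper Green regular, so $g_n^+\to0$ almost everywhere. Lemma \ref{Lmean} and dominated convergence give
$$\int_{\T^d}|g_n|\le2\int_{\T^d}g_n^+\longrightarrow0.$$
We take $h=e_i\pm e_j$, where $(e_i)$ is the canonical basis. By polarization, every entry of the matrix $D^2u_n-D^2u$ tends to $0$ in $L^1$. Hence $d_{2,1}(u_n,u)\to0$.\qed

\subsection{The case of a limit that is not $C^1$}\label{sscomp}
Lemma \ref{Lsc} and Proposition \ref{Pupper} do not assume that $u$ is $C^1$. This yields the following complement.

\begin{prop}
If $u$ is upper Green regular, then $D^2u_n\to D^2u$ in measure.
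\end{prop}

\begin{proof}
Fix $h\in\R^d$. By Lemma \ref{Lsc}, the distributions $\mu_n=K\|h\|^2-\partial_h^2u_n$, $n\ge N$, are non-negative measures. They converge weakly to $\mu=K\|h\|^2-\partial_h^2u$. The absolutely continuous parts of $\mu_n$ and $\mu$ have densities $\rho_n=K\|h\|^2-D^2u_n(h,h)$ and $\rho=K\|h\|^2-D^2u(h,h)$ (see \cite{EG}). Since $(\rho-\rho_n)^+\le\rho$, Proposition \ref{Pupper} and dominated convergence give $\int(\rho-\rho_n)^+\to0$.

Let $C$ be a compact set that is negligible for the singular part of $\mu$. Then
$$\int_C|\rho_n-\rho|\le2\int_C(\rho-\rho_n)^++\mu_n(C)-\mu(C).$$
As $\limsup\mu_n(C)\le\mu(C)$, the left-hand side tends to $0$. We can choose $\Leb(C)$ arbitrarily close to $1$, so $\rho_n\to\rho$ in measure. Polarization ends the proof.
\end{proof}

\begin{thebibliography}{DFIZ16}

\bibitem[Arn05]{Arnaud05} M.-C. Arnaud, Convergence of the semi-group of Lax-Oleinik: a geometric point of view, {\em Nonlinearity} 18 (2005), 1835--1840.

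\bibitem[Arn08]{Arnaud08} M.-C. Arnaud, Fibr\'es de Green et r\'egularit\'e des graphes $C^0$-lagrangiens invariants par un flot de Tonelli, {\em Ann. Henri Poincar\'e} 9 (2008), 881--926.

\bibitem[Arn12]{Arnaud12} M.-C. Arnaud, Green bundles, Lyapunov exponents and regularity along the supports of the minimizing measures, {\em Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 29 (2012), 989--1007.

\bibitem[AS19]{AS} M.-C. Arnaud and X. Su, On the $C^1$ and $C^2$-convergence to weak K.A.M. solutions, arXiv:1902.06108 (2019). Statement numbers refer to the arXiv text.

\bibitem[CS04]{CS} P. Cannarsa and C. Sinestrari, {\em Semiconcave functions, Hamilton-Jacobi equations, and optimal control}, Birkh\"auser, 2004.

\bibitem[CI99]{CI} G. Contreras and R. Iturriaga, Convex Hamiltonians without conjugate points, {\em Ergodic Theory Dynam. Systems} 19 (1999), 901--952.

\bibitem[DFIZ16]{DFIZ} A. Davini, A. Fathi, R. Iturriaga and M. Zavidovique, Convergence of the solutions of the discounted Hamilton-Jacobi equation, {\em Invent. Math.} 206 (2016), 29--55; arXiv:1408.6712.

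\bibitem[EG15]{EG} L. C. Evans and R. F. Gariepy, {\em Measure theory and fine properties of functions}, revised edition, CRC Press, 2015.

\bibitem[Fat98]{Fathi98} A. Fathi, Sur la convergence du semi-groupe de Lax-Oleinik, {\em C. R. Acad. Sci. Paris S\'er. I Math.} 327 (1998), 267--270.

\bibitem[Fat03]{Fathi03} A. Fathi, Regularity of $C^1$ solutions of the Hamilton-Jacobi equation, {\em Ann. Fac. Sci. Toulouse Math.} (6) 12 (2003), 479--516.

\bibitem[Fat08]{Fathi08} A. Fathi, {\em Weak KAM theorem in Lagrangian dynamics}, preliminary version 10, 2008.

\bibitem[Sch47]{Scheffe} H. Scheff\'e, A useful convergence theorem for probability distributions, {\em Ann. Math. Statist.} 18 (1947), 434--438.

\end{thebibliography}

\end{document}
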